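\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\title[Threshold-free likelihood fitting]{Matrix distributions and threshold-free likelihood fitting of heavy-tailed risks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matrix distributions are fitted to entire samples in the expectation that the tail index can then be read off without choosing a threshold. We show that this expectation fails for power matrix Mittag--Leffler distributions: even for exact Pareto data, the fitted index diverges as the dimension grows. We then show that a different matrix class does meet it. The reason is that penalized likelihood for Erlang mixtures is local: the fit satisfies an oracle inequality on every interval, essentially regardless of the distribution outside that interval. Adding one slow phase gives a matrix-Pareto fit whose dominant eigenvalue estimates the tail index at the minimax rate, up to a logarithmic factor, for an unknown second-order parameter and a completely arbitrary body. The same fit extrapolates tail probabilities at this rate, and it estimates the density at the nearly optimal rate wherever the density is smooth and positive.
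\end{abstract}
\maketitle

\section{Introduction}
A model for insurance losses has to describe ordinary claims and very large ones at the same time. Extreme value statistics treats the two separately and estimates the tail from the observations above a threshold. The choice of that threshold is a long-standing difficulty, see Scarrott \& MacDonald \cite{SM} and Belzile \& Davison \cite{BD}. The attainable accuracy is known. For densities proportional to $x^{-a-1}(1+O(x^{-a\rho}))$ in the tail, no estimator of the tail index $a$ converges uniformly faster than $n^{-\rho/(1+2\rho)}$, as shown by Hall \& Welsh \cite{HW}. Data-driven thresholds come within a logarithmic or iterated logarithmic factor of this rate without knowledge of $\rho$, see \cite{GS,CK,BT}.

The alternative is to fit one flexible family to all observations by maximum likelihood. Erlang mixtures \cite{LL,TBT} and transforms of phase-type (PH) distributions \cite{AB} are used in this way. Albrecher, Bladt \& Bladt \cite{ABB} introduced the power matrix Mittag--Leffler (PMML) distributions for this purpose, and obtained a fit to liability claims whose tail index agreed closely with a threshold-based estimate. They expressed the expectation that the product $\alpha\nu$ of two of the parameters estimates the tail index as the matrix dimension grows \cite[Remark 5.2]{ABB}. Behind this lies a more general question. Nearly all terms of the likelihood come from the body of the distribution. Can its maximizer nevertheless be trusted in the tail, however irregular the body is?

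The closest earlier results are Bayesian. Li, Lin \& Dunson \cite{LLD} show that kernel mixtures often fail to estimate the tail index consistently, and give conditions for consistency. Tokdar, Jiang \& Cunningham \cite{TJC} obtain nearly minimax rates for the density and the tail index in a semiparametric model, under smoothness assumptions that extend over the whole range. For penalized likelihood and for mixtures there is a well developed theory of global Hellinger rates, see e.g.\ \cite{BC,BBM,GV,MM,BR}. A global bound does not answer the question, because it deteriorates with the roughness of the body, and so does any tail estimate deduced from it.

In this paper we first disprove the expectation about PMML distributions. For an exact Pareto sample with index $a$, the maximum likelihood fit of dimension $p$ has $\hat\alpha\hat\nu>a\,p^{1/4}$ with probability tending to one, simultaneously for all large $p\le n^{1/5}$. The product $\alpha\nu$ also governs the resolution of the model in the body, and the likelihood uses it for that purpose.

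We then answer the general question affirmatively. The main step concerns the usual fit of an Erlang mixture $\hat g$, with a penalty proportional to $\log n$ for each component. We prove that for every interval $I$ and every mixture $h$ with $N$ components, with high probability,
\[
\int_I\big(\sqrt{\hat g}-\sqrt f\big)^2\ \le\ \int_{I^+}\frac{(f-h)^2}{h}+C\,\frac{N\log n+\log^3n}{n}.
\]
Here $I^+$ is $I$ enlarged by $1/n$, and the data need a density $f$ only on $I^+$. Elsewhere a finite mean is enough. Spatial adaptation is familiar for methods built from pieces with disjoint or nested supports \cite{Don,RR}, but we are not aware of a local inequality of this kind for a mixture likelihood. It rests on a deterministic fact: an Erlang mixture can be cut at any point at the cost of $O(\log^2n)$ components, no matter how many components overlap that point.

Applied on the logarithmic scale, with one slow phase added, this gives a matrix-Pareto fit whose tail index satisfies
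\[
|\hat a-a|\le C(\log n)^{5/2}\,n^{-\rho/(1+2\rho)}
\]
for every $\rho$ and every body, including bodies with jumps, gaps or atoms. The same fit attains the rate $n^{-\beta/(2\beta+1)}$, up to logarithms, wherever the density is positive and $\beta$-smooth. Separate procedures for body and tail can reach these rates as well. What is new is that a single likelihood, in which all observations have equal weight, reaches them together.

Section \ref{sec2} collects the facts we need about the two families. Section \ref{sec3} treats the PMML fit. Section \ref{sec4} proves the cutting theorem, and Section \ref{sec5} derives from it the local behavior of the likelihood fit. Section \ref{sec6} is devoted to heavy tails, and Section \ref{sec7} concludes.

\section{Some relevant background}\label{sec2}
Throughout, $C$ and $c_0$ denote positive constants whose values may change from line to line.

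\subsection{Power matrix Mittag--Leffler distributions}
Let $0<\alpha\le1$ and $\nu>0$, and let $W\sim\mathrm{PH}(\bm\pi,\bm T)$ have dimension $p$. Let $S_\alpha$ be independent of $W$, with Laplace transform $\exp(-u^\alpha)$. By \cite[Sections 3 and 5]{ABB}, a PMML variable of dimension $p$ is $X=(W^{1/\alpha}S_\alpha)^{1/\nu}$, so that
\begin{equation}\label{rep}
\alpha\nu\log X=\log W+\xi,\qquad \xi=\alpha\log S_\alpha .
\end{equation}
For $\alpha<1$ its tail index is $\alpha\nu$. The moments of $S_\alpha$ give $\E e^{t\xi}=\Gamma(1-t)/\Gamma(1-\alpha t)$ for $t<1$, and differentiating twice at zero shows that
\begin{equation}\label{xi}
\E\xi^2\le C(1-\alpha).
\end{equation}
If $\alpha<1$ and $W$ is standard exponential, then $W^{1/\alpha}S_\alpha$ has the Mittag--Leffler density (see \cite{GKMR})
\[
\frac{\sin\alpha\pi}{\pi}\int_0^\infty\frac{s^{\alpha}e^{-sx}}{s^{2\alpha}+2s^\alpha\cos\alpha\pi+1}\dd s .
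\]
Restricting the integral to $s\le1/x$ shows that in this case
\begin{equation}\label{mltail}
\text{the density of $\log W+\xi$ at $z\ge0$ is at least } c_0\sin(\alpha\pi)\,e^{-z}.
\end{equation}
We also use the steepest increase property, conjectured by O'Cinneide \cite{OC} and proved by Yao \cite{Yao}, see also \cite{HHHT}: \emph{if $f_W$ is a PH density of dimension $p$, then $f_W(w)/w^{p-1}$ is nonincreasing on $(0,\infty)$.}

\subsection{Erlang mixtures and matrix-Pareto distributions}
Write $P_k(x)=e^{-x}x^k/k!$ and $e_{k,\lambda}(y)=\lambda P_k(\lambda y)$. This is the Erlang density with $k+1$ phases, rate $\lambda$ and mode $k/\lambda$, and it is bounded by $\lambda$. From $P_k(k)\le1$ and $\log t\le2(\sqrt t-1)$ we get
\begin{equation}\label{pois}
P_k(x)\le\exp\big(-(\sqrt x-\sqrt k)^2\big).
\end{equation}
If $\lambda\le\lambda'$, expanding $e^{(\lambda'-\lambda)y}$ in a power series writes $e_{k,\lambda}$ as a countable convex combination of the $e_{j,\lambda'}$. This is known as uniformization.

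For $\Lambda,a>0$ and an integer $p\ge0$, the sum of $p$ independent exponential variables of rate $\Lambda+a$ and a further one of rate $a$ has the density
\begin{equation}\label{slow}
t_{p,a}(y)=a(1+a/\Lambda)^p\,e^{-ay}\sum_{k\ge p}P_k(\Lambda y).
\end{equation}
The $k$th summand is a multiple of $e_{k,\Lambda+a}$, and for $m\ge p$ the summands with $k\ge m$ add up to a multiple of $t_{m,a}$. Suppose that the density of $Y$ is a mixture of $t_{p,a}$, with positive weight, and Erlang densities of rates larger than $a$. Then $Y$ is PH with dominant eigenvalue $-a$. Up to a unit shift, $e^Y$ is matrix-Pareto in the sense of \cite{AB}, and its tail index is $a$.

\section{The fitted tail index of PMML distributions}\label{sec3}
The exact Pareto distribution is the most favorable case for the classical estimators of the tail index. For the PMML fit it is a counterexample.

\begin{theorem}\label{neg}
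Let $X_1,\dots,X_n$ be i.i.d.\ with $\Prob(X_1>x)=x^{-a}$ for $x\ge1$. There is an absolute constant $p_0$ such that, with probability tending to one, the following holds for all $p_0\le p\le n^{1/5}$. Some PMML distribution of dimension $p$ has a log-likelihood that exceeds, by at least $np^{-5/4}/10$, that of every PMML distribution of dimension $p$ with $\alpha\nu\le a\,p^{1/4}$. In particular, every maximum likelihood fit satisfies $\hat\alpha\hat\nu>a\,p^{1/4}$, however $p$ is selected in this range.
\end{theorem}

\begin{proof}
Replacing $X_i$ by $X_i^a$ and $\nu$ by $\nu/a$, we may take $a=1$. Then $Y_i=\log X_i$ has density $f(y)=e^{-y}$, $y\ge 0$. For a PMML variable let $g$ be the density of its logarithm, and put $L(g)=\sum_i\log(g/f)(Y_i)$. This is the log-likelihood, up to a term that does not depend on $g$.

\emph{Step 1: small $\alpha\nu$.} Let $\alpha\nu\le p^{1/4}$ and $K=p^{5/4}\le n^{1/4}$. By the steepest increase property, $e^{-pz}$ times the density of $\log W$ at $z$ is nonincreasing. Convolution preserves this property, so by \eqref{rep} the function $e^{-Ky}g(y)$ is nonincreasing on $\mathbb R$.

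Put $\delta=n^{-3/5}$. Let $q_j$ and $f_j$ be the masses of the cell $[j\delta,(j+1)\delta)$ under $g$ and $f$, and let $N_j$ be the number of observations in it. For $j\ge0$ we have $g\le e^{2K\delta}q_{j-1}/\delta$ and $f\ge e^{-\delta}f_j/\delta$ on this cell. Hence
\begin{equation}\label{three}
L(g)\le3nK\delta+\sum_{j\ge0}N_j\log\frac{N_j}{nf_j}+\sum_{j\ge0}N_j\log\frac{nq_{j-1}}{N_j}.
\end{equation}
The first term is $O(n^{13/20})$. With probability tending to one all $Y_i<2\log n$. Then $\log t\le t-1$ bounds the second term by
\[
1+\sum_{0\le j\le2\delta^{-1}\log n}\frac{(N_j-nf_j)^2}{nf_j},
\]
which has mean $O(n^{3/5}\log n)$ and depends on neither $g$ nor $p$. As $n/K\ge n^{3/4}$, both terms are $o_{\Prob}(n/K)$ uniformly in $p$.

For the third term let $M=\lfloor1/(K\delta)\rfloor$ and $b=\sum_{j=0}^{M-1}q_{j-1}$. A shift by $M\delta\le1/K$ shows that $g$ gives mass at least $b/e$ to $(-\infty,-\delta)$. So the numbers $q_{j-1}$, $j\ge0$, still sum to at most one after the first $M$ of them are multiplied by $1+1/e$. By Gibbs' inequality the third term is at most $-\log(1+1/e)\,\#\{i:Y_i<M\delta\}$. The empirical distribution function has uniform error $O_{\Prob}(n^{-1/2})$, so for large $p_0$ this count is at least $0.9\,n/K$ for all $p$ in the range. Since $\log(1+1/e)>0.31$, with probability tending to one,
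\begin{equation}\label{small}
L(g)\le-np^{-5/4}/4\qquad\text{for all such $p$ and $g$.}
\end{equation}

\emph{Step 2: a better fit.} Put $A=p^{9/10}$, $\theta=1/A$, $\epsilon=p^{-2/5}$, $\alpha=1-p^{-4}$ and $\nu=A/\alpha$. The variable $X_1^A-1$ has density $v(w)=\theta(1+w)^{-1-\theta}$. We approximate $v$ by a mixture of exponential densities with geometrically spaced rates, a standard device (cf.\ \cite{BM}). Let $\tau=1/\log p$ and $\lambda_j=e^{j\tau}$. Poisson summation and the bound $|\Gamma(1+\theta+it)|\le Ce^{-|t|}$ give, uniformly in $x>0$,
\[
\tau\sum_{j\in\mathbb Z}(\lambda_jx)^{1+\theta}e^{-\lambda_jx}=\Gamma(1+\theta)\big(1+O(p^{-2})\big).
\]
With $x=1+w$, this expresses $v(w)(1+O(p^{-2}))$ as a positive combination of exponential densities, whose total weight is therefore $1+O(p^{-2})$. For $1\le x\le p^{5A}$, the terms with $\lambda_j\notin[p^{-2-5A},p]$ contribute $O(p^{-2})$ to the displayed sum. Drop them and normalize. We obtain a hyperexponential variable $V$ with at most $(5A+3)\log^2p+1\le p/2-1$ phases, whose density is at least $(1-Cp^{-2})v(w)$ for $0\le w\le p^{5A}-1$.

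Let $Z$ be an independent Erlang variable with $\lfloor p/2\rfloor$ phases and mean $1-2\epsilon$. By Chernoff's bound, $Z\in[1-3\epsilon,1-\epsilon]$ with probability at least $1-p^{-2}$. For $1-\epsilon\le w\le p^{5A}-1$ the density of $Z+V$ is thus at least
\[
(1-Cp^{-2})\,\theta(w+3\epsilon)^{-1-\theta}\ge(1-Cp^{-2})\,\theta w^{-1-\theta}e^{-6\epsilon/w}.
\]
Let $W$ equal $Z+V$ with probability $1-p^{-2}$, and let it be standard exponential otherwise. It is PH, and adding unused phases makes its dimension $p$. By \eqref{xi}, $\Prob(|\xi|>1/p)\le Cp^{-2}$. So \eqref{rep} gives
\[
g(y)\ge(1-Cp^{-2})\exp\big(-y-\theta/p-7\epsilon e^{-Ay}\big),\qquad0\le y\le4\log p,
\]
while \eqref{mltail} gives $g(y)\ge c_0p^{-6}e^{-Ay}$ for all $y\ge0$. Hence $\log(f/g)\le R$, where
\[
R(y)=Cp^{-19/10}+7\epsilon e^{-Ay}+(C\log p+Ay)1_{\{y>4\log p\}}.
\]
Here $\E R(Y_1)\le Cp^{-13/10}$ and $\E R(Y_1)^2\le C$. By Chebyshev's inequality, $L(g)\ge-Cnp^{-13/10}$ outside an event of probability $Cp^{13/5}/n$. The sum of these probabilities over $p\le n^{1/5}$ tends to zero. Comparison with \eqref{small} completes the proof when $p_0$ is large.
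\end{proof}

\begin{remark}
The tail of the data plays no part in Step 1. The loss arises at the lower end of the support, where the density jumps, as it does for claims recorded above a reporting level. By \eqref{rep}, the model sharpens its fit to this jump by increasing $\alpha\nu$. The theorem concerns growing dimension and does not contradict the good low-dimensional fit reported in \cite{ABB}.
\end{remark}

\section{Cutting Erlang mixtures}\label{sec4}
Theorem \ref{neg} suggests looking for a family in which sharp features are cheap and leave the rest of the fit unchanged. We now show that Erlang mixtures have this property if one counts components and not phases.

From now on $n$ is sufficiently large, and
\[
\ell=\log n,\qquad r=10\sqrt\ell,\qquad\eta=n^{-5/2}.
\]
A \emph{component} is a density $e_{k,\lambda}$ with $1/n\le\lambda\le n^7$ and $k\le n^9$. An \emph{Erlang mixture} is a finite combination of components with nonnegative weights. The sum of the weights is its \emph{mass} and need not be one. We measure errors in both the supremum norm and the $L^1$ norm, and call a function \emph{negligible} if both are $O(n^{-10})$. By \eqref{pois} and the substitution $s=\sqrt{\lambda y}$,
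\begin{equation}\label{conc}
\text{on }\{y:|\sqrt{\lambda y}-\sqrt k|>r\},\ \ e_{k,\lambda}\text{ is at most $n^{-93}$ and has mass $O(n^{-45})$}.
\end{equation}
We say that $e_{k,\lambda}$ lies \emph{to the left} of $u$ if $\sqrt k<\sqrt{\lambda u}-r$, and \emph{to the right} of $u$ if $\sqrt k>\sqrt{\lambda u}+r$. Otherwise it \emph{straddles} $u$.

The first lemma adapts the moment matching argument of Ghosal \& van der Vaart \cite{GV} for normal mixtures.

\begin{lemma}\label{compress}
Let $z\ge0$, and let $g$ be a mixture, of mass at most $n^2$, of components with a common rate $\lambda$ and $|\sqrt k-z|\le4r$. Then some mixture of at most $C\ell$ of these components differs from $g$ by at most $n^{-20}$ in both norms.
\end{lemma}

\begin{proof}
If $z\le100r$, there are only $O(\ell)$ possible values of $k$. Let $z>100r$. By \eqref{conc}, every mixture of these components with mass at most $n^2$ is $O(n^{-30})$ in both norms on the set $|\sqrt{\lambda y}-z|>5r$. On the remaining set, $x=\lambda y$ satisfies $|x-z^2|\le\varrho:=11rz$. For complex $x$ with $|x-z^2|\le2\varrho$ we have $\operatorname{Re}x\ge z^2/2$, so that
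\[
|P_k(x)|=P_k(|x|)\,e^{|x|-\operatorname{Re}x}\le\exp\Big(\frac{(\operatorname{Im}x)^2}{2\operatorname{Re}x}\Big)\le\exp(4\varrho^2/z^2)\le n^C .
\]
By Cauchy's estimates, the Taylor polynomial of $P_k$ at $z^2$ of some degree $d=O(\ell)$ approximates $P_k$ within $n^{-40}$ on $|x-z^2|\le\varrho$, for every $k$. By Carath\'eodory's theorem, a mixture of at most $d+2$ of the components has the same mass and the same Taylor polynomial as $g$. Since $\lambda\le n^7$ and $\varrho\le n^5$, it has the required accuracy.
\end{proof}

\begin{theorem}\label{cut}
Let $g$ be an Erlang mixture of mass at most $n^2$ and smallest rate $\lambda_*$, and let $0<u\le2n$. There are Erlang mixtures $g^-,g^+$ and a negligible function $\varepsilon\ge0$ such that
\[
g^-\le g1_{[0,u)}+\varepsilon,\qquad g^+\le g1_{[u,\infty)}+\varepsilon
\]
everywhere, and
\[
g^-\ge g1_{[0,u)}-\varepsilon,\qquad g^+\ge g1_{[u,\infty)}-\varepsilon
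\]
outside $[u-\eta,u+\eta]$. The mixture $g^-$ consists of the terms of $g$ that lie to the left of $u$ and at most $C\ell^2$ new components. The same holds for $g^+$, with the terms to the right of $u$. Each new component has rate at least $\lambda_*$ and mode at most $(\sqrt u+4r/\sqrt{\lambda_*})^2$.
\end{theorem}

\begin{proof}
Assign the terms lying to the left or right of $u$ to $g^-$ or $g^+$. We process the straddling terms in stages $\lambda=2^{-j}n^7\ge\lambda_*$, $j\ge0$, in increasing order of $\lambda$. There are $O(\ell)$ stages. The input of stage $\lambda$ consists of the straddling terms of $g$ with rates in $(\lambda/2,\lambda]$, together with the terms passed on by the previous stage. The latter will straddle $u$ and have rate $\lambda/2$, and the mass of the input will never exceed that of $g$.

By \eqref{conc}, the input has mass $O(n^{-43})$ outside the set $|\sqrt{\lambda y}-\sqrt{\lambda u}|\le3r$, because $2\sqrt2<3$. Use uniformization to write the input as $\sum_kb_ke_{k,\lambda}$ with $b_k\ge0$. Under $e_{k,\lambda}$, the mean of $(\sqrt{\lambda y}-\sqrt k)^2$ is at most $(k+2)/k\le3$ for $k\ge1$, and it is $1$ for $k=0$. So $e_{k,\lambda}$ gives mass at least $1/2$ to the set $|\sqrt{\lambda y}-\sqrt k|\le3$. It follows that the terms with $|\sqrt k-\sqrt{\lambda u}|>4r$ have total weight $O(n^{-43})$. We discard them, which causes an error $O(n^{-36})$ in both norms.

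The remaining terms have $k\le n^9$ and obey the stated bound on the mode. Those to the left of $u$ are replaced by $C\ell$ components according to Lemma \ref{compress}, and assigned to $g^-$. Those to the right are treated likewise and assigned to $g^+$. Those that straddle $u$ are passed on.

After the last stage, $g$ differs by a negligible function from $g^-+g^++g^0$, where $g^0$ is a mixture of straddling components of rate $n^7$. By \eqref{conc}, $g^0$ is negligible outside the set $|\sqrt y-\sqrt u|\le2rn^{-7/2}$, which is contained in $[u-\eta,u+\eta]$. Also by \eqref{conc}, $g^-$ is negligible on $[u,\infty)$ and $g^+$ is negligible on $[0,u)$. The four inequalities follow.
\end{proof}

\section{Local behavior of the likelihood fit}\label{sec5}
We treat two classes together. The first is the class $\cH$ of all Erlang mixtures. For $g\in\cH$ let $N(g)$ be the number of components, and put $p(g)=0$. The second class is intended for the logarithms of heavy-tailed data.

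\begin{definition}
Let $\Lambda=\ell^3$. The class $\cT$ consists of the functions
\[
g=w_0\,t_{p,a}+\sum_{j=1}^Nw_j\,e_{k_j,\lambda_j},\qquad w_0,\dots,w_N\ge0,
\]
with $0\le p\le n$, $1/\ell\le a\le\ell$, $\Lambda\le\lambda_j\le n^7$ and $k_j/\lambda_j\le p/\Lambda+1$. We call $w_0t_{p,a}$ the \emph{slow term} and the sum the \emph{Erlang part}, and write $N(g)=N$ and $p(g)=p$.
\end{definition}

In either class put $D(g)=N(g)+p(g)$. Given observations $Y_1,\dots,Y_n\ge0$, let $\hat g$ maximize
\begin{equation}\label{crit}
\sum_{i=1}^n\log g(Y_i)-\kappa D(g)\log n
\end{equation}
over the probability densities in the class. Here $\kappa\ge\kappa_0$ is fixed, and $\kappa_0$ is an absolute constant determined in Lemma \ref{basic}. By Carath\'eodory's theorem, $n+1$ components suffice to reproduce the mass of a mixture and its values at the observations. Hence a maximizer exists by compactness, and $N(\hat g)\le n+1$. Optimizing over a scalar factor shows that $\hat g$ also maximizes
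\begin{equation}\label{crit2}
\sum_{i=1}^n\log g(Y_i)-n\int g-\kappa D(g)\ell
\end{equation}
over the whole class, without normalization.

For the class $\cH$ put $Y^*=n$ and $\Delta=\ell^3$. For the class $\cT$ put $Y^*=B\ell$, with an arbitrary fixed $B>0$, and $\Delta=\ell^5$. These quantities enter only the analysis, and constants may depend on $\kappa$ and $B$. Throughout this section $I\subset[0,\infty)$ is an interval whose finite endpoints are at most $Y^*$, and $I^+$ is the set of $y\ge0$ within distance $1/n$ of $I$.

\subsection{Changing the fit on an interval}
Call $J=[u_1,u_2)$ \emph{free} if each endpoint other than $0$ and $\infty$ is a multiple of $3\eta$, is at most $Y^*+1$, and is farther than $\eta$ from all observations. An interval of length $1/n$ contains more than $n$ multiples of $3\eta$, and each observation excludes at most one of them. So there is always a free $J$ with $I\subset J\subset I^+$. Let $N_J(g)$ be the number of components in the Erlang part of $g$ that lie to the right of $u_1$ and to the left of $u_2$, with no condition at an endpoint $0$ or $\infty$.

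Let $h$ be a member of the class. A member $g'$ is a \emph{graft} of $h$ on $J$ if
\[
g'(Y_i)\ge\begin{cases}h(Y_i),&Y_i\in J,\\ \hat g(Y_i),&Y_i\notin J,\end{cases}
\qquad\text{and}\qquad\int g'\le\int_Jh+\int_{J^c}\hat g+\frac1n .
\]
Comparing $g'$ with $\hat g$ in \eqref{crit2} gives
\begin{equation}\label{opt}
\sum_{Y_i\in J}\log\frac{h(Y_i)}{\hat g(Y_i)}-n\int_J(h-\hat g)\le\kappa\ell\big(D(g')-D(\hat g)\big)+1 .
\end{equation}
On the left, everything outside $J$ has cancelled.

\begin{lemma}\label{graft}
Suppose that all $Y_i\le Y^*$, that $J$ is free and that $h$ has mass at most $n$. Then there is a graft $g'$ of $h$ on $J$ with
\[
D(g')\le D(\hat g)-N_J(\hat g)+N_J(h)+\big(p(h)-p(\hat g)\big)^++C\Delta/\ell .
\]
\end{lemma}

\begin{proof}
Consider first $\cH$. Using Theorem \ref{cut}, take the part of $\hat g$ to the left of $u_1$ and its part to the right of $u_2$. Take the part of $h$ to the right of $u_1$, cut it again at $u_2$, and keep the left part. No cut is needed at $0$ or $\infty$. The sum of the three pieces has at most $N(\hat g)-N_J(\hat g)+N_J(h)+C\ell^2$ components. No observation is within $\eta$ of a cut, so the sum satisfies the conditions for a graft with errors $O(n^{-10})$. We remove these errors by adding $n^{-2}e_{0,1/n}$, which has mass $n^{-2}$ and exceeds $n^{-4}$ on $[0,n]$.

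For $\cT$ put $m=\lceil\Lambda(Y^*+2)\rceil=O(\ell^4)$. Expand the slow terms of $\hat g$ and $h$ by \eqref{slow}, and treat the summands with $k<m$ as further components. There are at most $2m$ of them. The remainder of each slow term is a multiple of $t_{\max(p,m),a}$. For each cut point $u$ we have $(\Lambda+a)u\le m-\Lambda/2$, hence $\sqrt m-\sqrt{(\Lambda+a)u}\ge c_0\ell>r$. By \eqref{pois} the remainders are negligible on $[0,u]$. Carry out the same cuts as before. Then add the remainder belonging to $h$ if $u_2=\infty$, and that belonging to $\hat g$ otherwise.

To remove the errors, add $n^{-2}\Phi_m$, where
\[
\Phi_m=\sum_{0\le i\le\sqrt m}e_{i^2,\Lambda}.
\]
Stirling's formula gives $P_{i^2}(x)\ge c_0/(i+1)$ for $i^2\le x<(i+1)^2$. Therefore $\Phi_m\ge c_0\Lambda/(\sqrt m+1)\ge1$ on $[0,m/\Lambda]$, which contains all observations.

All rates are at least $\Lambda$. A component created by a cut at $u$ has mode at most $(\sqrt u+40/\ell)^2\le u+1\le m/\Lambda$. Components with mode above $m/\Lambda$ can thus only come from the function whose remainder was kept. So the result belongs to $\cT$. Compared with the case of $\cH$, its value of $D$ has grown by that function's value of $p$ and by $O(m)=O(\Delta/\ell)$.
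\end{proof}

The first consequence is deterministic: the fit agrees with the data on all intervals at once. Let $\hat F$ be the distribution with density $\hat g$, and let $F_n$ be the empirical distribution.

\begin{theorem}\label{interval}
For arbitrary observations in $[0,Y^*]$ and every $I$,
\[
\sqrt{\hat F(I)}\le\sqrt{F_n(I^+)}+C\sqrt{\Delta/n},\qquad\sqrt{F_n(I)}\le\sqrt{\hat F(I^+)}+C\sqrt{\Delta/n}.
\]
\end{theorem}

\begin{proof}
Choose a free $J$ with $I\subset J\subset I^+$, and put $x=F_n(J)$ and $y=\hat F(J)$. Apply Lemma \ref{graft} and \eqref{opt} to $h=s\hat g$ with $1/2\le s\le2$. As $\log s\ge1-1/s$, we get
\[
(s-1)(x/s-y)\le C\Delta/n .
\]
If $1/4\le x/y\le4$, the choice $s=\sqrt{x/y}$ makes the left side $(\sqrt x-\sqrt y)^2$. Otherwise $s=2$ or $s=1/2$ makes it at least $\max(x,y)/4$. In all cases $(\sqrt x-\sqrt y)^2\le C\Delta/n$.
\end{proof}

\subsection{A local oracle inequality}
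Now let $Y_1,\dots,Y_n$ be i.i.d. The next proof combines grafting with the exponential moment and union bound argument of Barron \& Cover \cite{BC}.

\begin{lemma}\label{basic}
Fix $I$ and a member $h$ of the class, and suppose that $Y_1$ has a density $f$ on $I^+$. With probability at least $1-2/n-n\Prob(Y_1>Y^*)$, all $Y_i\le Y^*$ and the following holds. For every free $J$ with $I\subset J\subset I^+$ and every graft $g'$ of $h$ on $J$,
\[
n\int_J\big(\sqrt{\hat g}-\sqrt f\big)^2+\kappa\ell\big(D(\hat g)-N_J(\hat g)-D(g')\big)\le n\int_{I^+}\frac{(f-h)^2}h+C\ell^3 .
\]
\end{lemma}

\begin{proof}
There are at most $n^3$ candidates for $J$, and we take union bounds over all of them. We may assume that the integral on the right is finite. The variable that equals $(f/h)(Y_1)$ on $\{Y_1\in J\}$ and one elsewhere has mean $1+\int_J(f-h)+\int_J(f-h)^2/h$. By Markov's inequality, with probability at least $1-1/n$,
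\begin{equation}\label{up1}
\sum_{Y_i\in J}\log\frac{f(Y_i)}{h(Y_i)}\le n\int_J(f-h)+n\int_J\frac{(f-h)^2}h+4\ell .
\end{equation}

For $N\le2n$, consider the functions of mass at most $2$ that consist of $N$ components and at most one slow term. We have $\partial_\lambda e_{k,\lambda}=\frac{k+1}\lambda(e_{k,\lambda}-e_{k+1,\lambda})$, and $t_{p,a}$ is a convolution of at most two Erlang densities. So these functions depend on their continuous parameters with Lipschitz constant $n^C$ in both norms. Rounding the parameters gives a deterministic set of at most $n^{C_1(N+1)}$ nonnegative functions that approximates them within $n^{-6}$ in both norms, with $C_1$ absolute. Add $n^{-5}1_{[0,n]}$ to each element and call the resulting set $\mathcal U_N$.

For $U\in\mathcal U_N$, the variable that equals $\sqrt{U/f}(Y_1)$ on $\{Y_1\in J\}$ and one elsewhere has mean $1+\int_J(\sqrt{Uf}-f)$. Hence, with probability at least $1-1/n$, for all $J$, $N$ and $U\in\mathcal U_N$,
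\begin{equation}\label{up2}
\sum_{Y_i\in J}\log\frac{U(Y_i)}{f(Y_i)}\le2n\int_J\big(\sqrt{Uf}-f\big)+2\big(C_1(N+1)+7\big)\ell .
\end{equation}
Put $\kappa_0=2C_1$.

Cut the Erlang part of $\hat g$ at the ends of $J$, keep the inner piece, and add the slow term of $\hat g$ if there is one. By Theorem \ref{cut} this function has $N\le N_J(\hat g)+C\ell^2$ components. Up to negligible errors, it is at most $\hat g$ on $J$ and equals $\hat g$ at the observations in $J$. The corresponding $U\in\mathcal U_N$ therefore dominates $\hat g$ at these observations, and $\int_J(U-\hat g)^+\le Cn^{-4}$. By the Cauchy--Schwarz inequality, $\int_J\sqrt{Uf}\le\int_J\sqrt{\hat gf}+Cn^{-2}$. Thus \eqref{up2} yields
\[
\sum_{Y_i\in J}\log\frac{\hat g(Y_i)}{f(Y_i)}\le n\int_J(\hat g-f)-n\int_J\big(\sqrt{\hat g}-\sqrt f\big)^2+\kappa\ell N_J(\hat g)+C\ell^3 .
\]
Adding this to \eqref{opt} and \eqref{up1} gives the claim.
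\end{proof}

\begin{theorem}\label{local}
Let $\hat g$ be the fit in $\cH$ or in $\cT$. Suppose that $Y_1$ has a density $f$ on $I^+$, and let $h$ be a member of the class with mass at most $n$. With probability at least $1-2/n-n\Prob(Y_1>Y^*)$,
\[
\int_I\big(\sqrt{\hat g}-\sqrt f\big)^2\le\int_{I^+}\frac{(f-h)^2}h+\frac{\kappa D(h)\log n+C\Delta}n .
\]
The constant $C$ does not depend on $I$, on $h$ or on the distribution of $Y_1$.
\end{theorem}

\begin{proof}
Use the graft of Lemma \ref{graft} in Lemma \ref{basic}.
\end{proof}

In particular, the fit adapts to the smoothness of the density separately in each region, down to intervals as short as the optimal bandwidth.

\begin{corollary}\label{holder}
Suppose that, on a neighborhood of a compact interval $I_0\subset(0,\infty)$, $Y_1$ has a positive density $f$ that is H\"older of order $\beta>0$. Put $\sigma=(\ell^5/n)^{1/(2\beta+1)}$. For every interval $I\subset I_0$ of length $|I|\ge\sigma$,\[
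\frac1{|I|}\int_I\big(\sqrt{\hat g}-\sqrt f\big)^2\le C\Big(\frac{\log^5n}n\Big)^{2\beta/(2\beta+1)}
\]
with the probability stated in Theorem \ref{local}.
\end{corollary}

\begin{proof}
Put $\lambda=\sigma^{-2}$, so that $\Lambda\le\lambda\le n^2$. Let $\mathcal K$ be the set of $k$ with $|\sqrt k-\sqrt{\lambda y}|\le r$ for some $y\in I^+$. For $k\in\mathcal K$ the point $k/\lambda$ lies in the given neighborhood.

For a polynomial $q$, define $\tilde q(k)$ by replacing $y^j$ with $k(k-1)\cdots(k-j+1)/\lambda^j$. Then $\sum_k\tilde q(k)P_k(\lambda y)=q(y)$. If $q(y)=(y-k/\lambda)^j$, then $\lambda^j\tilde q(k)/j!$ is the coefficient of $t^j$ in $(1+t)^ke^{-kt}$. Cauchy's estimate on $|t|=1/(2\sqrt{k+1})$ then gives $|\tilde q(k)|\le C\sigma^j$ for $k\in\mathcal K$ and $j<\beta$.

Let $T_x$ be the Taylor polynomial of $f$ at $x$ of degree $\lceil\beta\rceil-1$, and put $b_k=\tilde T_{k/\lambda}(k)$. Then $b_k=f(k/\lambda)+O(\sigma)>0$ for $k\in\mathcal K$. Expanding $T_{k/\lambda}-T_y$ around $k/\lambda$ gives, for $y\in I^+$,
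\[
|b_k-\tilde T_y(k)|\le C\sum_{0\le j<\beta}|k/\lambda-y|^{\beta-j}\sigma^j .
\]
Sum this over $k\in\mathcal K$ with the weights $P_k(\lambda y)$. The moments of the Poisson distribution bound the result by $C\sigma^\beta$. By \eqref{pois}, the terms $\tilde T_y(k)P_k(\lambda y)$ with $k\notin\mathcal K$ sum to $O(n^{-10})$. Hence $\sum_{k\in\mathcal K}b_kP_k(\lambda y)=f(y)+O(\sigma^\beta)$ on $I^+$.

Apply Lemma \ref{compress} to each block $i\le\sqrt k<i+1$ of $\mathcal K$. There are $O(|I|/\sigma+\sqrt\ell)$ blocks. We obtain a mixture $h=f+O(\sigma^\beta)$ on $I^+$ with $O(\ell^{3/2}|I|/\sigma)$ components. It belongs to $\cH$, and also to $\cT$ with $w_0=0$ and $p=O(\Lambda)$. Theorem \ref{local} bounds the integral by $C|I|(\sigma^{2\beta}+\ell^5/(n\sigma))=2C|I|\sigma^{2\beta}$.
\end{proof}

\section{Statistical modeling of heavy tails}\label{sec6}
Let $X_1,\dots,X_n\ge1$ be i.i.d., and put $Y_i=\log X_i$. Assume that $Y_1$ has a density $f$ on some half-line $[y_0,\infty)$, $y_0\ge 0$, and that
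\begin{equation}\label{hall}
|f(y)-ce^{-ay}|\le C'e^{-a(1+\rho)y},\qquad y\ge y_0,
\end{equation}
for some $a,c,C'>0$ and $0<\rho\le\infty$. This is the condition of Hall \& Welsh \cite{HW} on the logarithmic scale. For $\rho=\infty$ the right side is zero, and $\rho/(1+2\rho)$ means $1/2$. The distribution on $[0,y_0)$ is arbitrary.

Let $\hat g$ maximize \eqref{crit} in $\cT$, and let $\hat w_0,\hat p,\hat a$ be the parameters of its slow term. The fit uses none of the constants in \eqref{hall}. Write $G(y)=\Prob(Y_1>y)$ and $\hat G(y)=\int_y^\infty\hat g$.

\begin{theorem}\label{tail}
Assume \eqref{hall}, and put $r_n=(\log n)^{5/2}n^{-\rho/(1+2\rho)}$. With probability at least $1-C/n$ we have $\hat w_0>0$, so that $\hat a$ is the tail index of the fitted matrix-Pareto distribution, and
\[
|\hat a-a|\le Cr_n,\qquad\Big|\log\frac{\hat G(y)}{G(y)}\Big|\le Cr_n(1+y)\quad\text{for all }y\ge y_0+1 .
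\]
For given $\rho$ and $\kappa$, the constants are uniform over all distributions satisfying \eqref{hall} with $a,1/a,c,1/c,C'$ and $y_0$ bounded.
\end{theorem}

\begin{proof}
Take $Y^*=2\ell/a$, so that $n\Prob(Y_1>Y^*)\le C/n$, and put
\[
u^*=y_0+1+\frac{\ell}{a(1+2\rho)} .
\]

\emph{Step 1: $\hat p<\Lambda(u^*+4)$.} Apply Lemma \ref{basic} with $I=[u^*,\infty)$ and $h(y)=ce^{-ay}=(c/a)\,t_{0,a}(y)$. By \eqref{hall}, $n\int_{I^+}(f-h)^2/h\le C$. Choose a free $J=[u,\infty)$ with $I\subset J\subset I^+$, and suppose that $\hat p\ge\Lambda(u^*+4)$.

We repeat the construction of Lemma \ref{graft} with the smaller value $m=\lceil\Lambda(u+1)\rceil$. The two slow rates are at most $\ell$, so the remainders are again negligible on $[0,u]$, and new components again have mode at most $u+1\le m/\Lambda$. The slow term of $\hat g$ has no summands with $k<m$. A summand of $h$ that lies to the right of $u$ has $k>\Lambda u$, so at most $\Lambda+1$ of those with $k<m$ are kept. To remove the errors we now add $n^{-2}(\Phi_m+t_{m,a})$. This exceeds $n^{-5}$ on all of $[0,Y^*]$, because $\Phi_m\ge1$ on $[0,m/\Lambda]$ and $t_{m,a}(y)\ge ae^{-ay}/2$ for $y\ge m/\Lambda$.

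The result is a graft $g'\in\cT$ with $p(g')=m$ and
\[
N(g')\le N(\hat g)-N_J(\hat g)+\Lambda+C\ell^2 .
\]
Since $\hat p-m\ge3\Lambda-1$, we get $D(\hat g)-N_J(\hat g)-D(g')\ge\Lambda$. Lemma \ref{basic} then gives $\kappa\ell^4\le C\ell^3$, which is false for large $n$.

\emph{Step 2: the shape of the fitted tail.} Put $v=u^*+6$. By Step 1, $\hat p/\Lambda$ and the modes in the Erlang part of $\hat g$ are at most $v-1$. For $\mu\le v-1$, $y\ge v$ and $\lambda\ge\Lambda$,
\[
\lambda(\sqrt y-\sqrt\mu)^2\ge\frac{\lambda(y-\mu)^2}{4y}\ge\frac{\Lambda(y-v+1)}{4v}\ge c_0\ell^2(y-v+1).
\]
Apply this in \eqref{pois}, both to the Erlang part and to $\sum_{k<\hat p}P_k(\Lambda y)$. With $\hat b=\hat w_0(1+\hat a/\Lambda)^{\hat p}$, formula \eqref{slow} gives
\begin{equation}\label{shape}
\hat G(y)=\hat b\,e^{-\hat ay}\big(1+O(n^{-10})\big)+O\big(n^{-10}e^{-2a(y-v)}\big),\qquad y\ge v .
\end{equation}

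\emph{Step 3: comparison with the data.} Let $G_n$ be the empirical survival function. By Chernoff's bound, $\Prob(|\sqrt{G_n(y)}-\sqrt{G(y)}|>t)\le2e^{-nt^2}$. So, with probability at least $1-C/n$, this difference is at most $\sqrt{3\ell/n}$ at all multiples of $1/n$ in $[0,Y^*]$. The density $f$ is bounded on $[y_0,\infty)$. Monotonicity and Theorem \ref{interval} for half-lines therefore give
\[
\big|\sqrt{\hat G(y)}-\sqrt{G(y)}\big|\le C\sqrt{\ell^5/n},\qquad y_0+1\le y\le v+1 .
\]
As $G(v+1)\ge c_0n^{-1/(1+2\rho)}$, it follows that $\hat G(y)/G(y)=1+O(r_n)$ in this range. Moreover, \eqref{hall} gives $G(y)=(c/a)e^{-ay}(1+O(r_n))$ for all $y\ge v$. Comparing with \eqref{shape} at $y=v$ and $y=v+1$, we find that $\hat b>0$ and
\[
\hat b\,e^{-\hat av}=(c/a)e^{-av}\big(1+O(r_n)\big),\qquad e^{-\hat a}=e^{-a}\big(1+O(r_n)\big).
\]
This proves the bound for $\hat a$. In particular $\hat a<2a$, so the last term of \eqref{shape} is of relative size $O(n^{-9})$. Hence $|\log(\hat G(y)/G(y))|\le Cr_n(1+y-v)$ for all $y\ge v$.
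\end{proof}

\begin{remark}
By \cite{HW}, the exponent $\rho/(1+2\rho)$ cannot be improved, even if $\rho$ is known. The logarithmic factor is larger than the one that threshold methods attain \cite{CK}. The ratio $\hat p/\Lambda$ acts as a soft threshold, but it is a dimension of the model and is chosen by the same criterion as all other parameters. The bound for $\hat G$ holds at all levels, including those far beyond the largest observation. Since the hazard rate of $Y_1$ tends to $a$, it implies that every sufficiently high quantile $x$ of $X_1$ is estimated with error $O(r_n\log x)$ on the logarithmic scale.
\end{remark}

\begin{example}
For the Pareto sample of Theorem \ref{neg}, condition \eqref{hall} holds with $\rho=\infty$. The fit in $\cT$ gives $|\hat a-a|\le C(\log n)^{5/2}/\sqrt n$, whereas the PMML index diverges with the dimension. The bound remains valid if all claims below some fixed amount are rounded or replaced by any other distribution on that range. On compact intervals above that amount, Corollary \ref{holder} continues to apply for every $\beta$.
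\end{example}

\section{Conclusion}\label{sec7}
Denseness and a heavy tail do not suffice for a likelihood fit to find the tail index. In the PMML class the same parameter controls the tail and the resolution in the body, and a single jump of the density drives it to infinity. Erlang mixtures can instead be cut anywhere at polylogarithmic cost. Their penalized likelihood fit is therefore local, and with one slow phase it is nearly optimal in the body and in the tail at the same time.

The results are asymptotic and concern the global maximizer of \eqref{crit}. We have not studied how to compute it, nor optimized $\kappa_0$ and the logarithmic factors. The fitted distributions have few parameters but may have many phases. It remains open whether the unrestricted matrix-Pareto class, penalized by its number of phases, also recovers the tail index.

\end{document}
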